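\documentclass[nobm]{epl}
\usepackage{amsmath,amssymb}

\title{A line of universality classes for forced Hele--Shaw fronts with columnar disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Universality classes for forced Hele--Shaw fronts}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We solve the roughening problem for a liquid driven at constant flow rate along random parallel tracks in a Hele--Shaw cell, when capillary forces are negligible. Neither the disorder nor the slope of the front is assumed small. An exact variational principle for the width shows that the scaling $\alpha=\beta=1/2$, $z=1$ of linear theory holds if and only if the harmonic mean of the permeability $a$ is positive. If ${\rm Prob}(a<s)\sim s^{\mu}$ with $\mu<1$, the exponents are $\alpha=1/(2\mu)$, $\beta=1/(1+\mu)$ and $z=(1+\mu)/(2\mu)$, and the saturated front is a L\'evy flight of index $2\mu$. We also obtain the scaling limit of the whole front, the growth amplitude in closed form, and the exact saturation width of every finite sample.
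\end{abstract}

A viscous liquid pushed into a disordered medium develops a rough front, whose distant parts are coupled because the liquid is conserved \cite{review}. Three exponents usually summarize the process \cite{FV}. In a cell of lateral size $L$, the width $w$ of an initially flat front grows as $t^\beta$ and levels off at a value of order $L^\alpha$ after a time of order $L^z$, so that $\alpha=z\beta$. A central question is which features of the disorder select these numbers.

For forced fluid invasion at constant flow rate, Hern\'andez-Machado {\it et al.} \cite{HM} considered a weak mobility noise $\xi(x)$ that persists along the flow. Once surface tension has become irrelevant, their linearized equation is $\partial_t h_q=-v|q|h_q+v\xi_q$. It gives $\alpha=\beta=1/2$ and $z=1$, which they proposed as a new universality class. Later derivations included capillary and volume noise and the distance to the inlet, again for weak disorder \cite{PC,Laurila}. Experiments on tracks found anomalous scaling at low velocities, where capillarity dominates \cite{Soriano}. For the nonlinear problem, homogenization theorems describe the limiting shape of the front in media of bounded contrast \cite{KM,AK}, but do not give its roughening exponents.

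In this letter we treat the full free boundary problem for columnar disorder of unbounded contrast. The class of Ref.\ \cite{HM} turns out to be the end point of a continuous line of classes. The position on this line is fixed by the rare tracks that are almost closed, since they control the lateral flow that flattens the front.

Weak links are known to change the exponents of {\it linear, local} models. Examples are diffusion on random chains \cite{ABSO,KK} and the Edwards--Wilkinson equation with random stiffness \cite{LRC}. The latter has the same $\alpha$ as found here, and Bernard {\it et al.} \cite{Bernard} traced its anomalous scaling to rare large jumps. We borrow this mechanism, together with the associated random operator. The new step is to control a nonlinear and nonlocal front by this operator, even though no expansion in the disorder is possible.

Our cell is the strip $0<x<L$ with impermeable side walls, divided into $L$ tracks of unit width parallel to the $y$ axis. Each track has a permeability $a$ and a volume per unit area $\theta$. The liquid initially fills $y<0$, and its pressure obeys
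\begin{equation}
\begin{gathered}
\nabla\cdot(a\nabla P)=0\ \mbox{ in the liquid},\qquad \partial_yP\to-1\ \mbox{ as } y\to-\infty,\\
P=0,\qquad \theta v_n=-a\,\partial_nP\ \mbox{ on the front}.
\end{gathered}
\label{model}
\end{equation}
For $\theta=1$ and $a=1+\xi(x)$ these are the macroscopic equations of Ref.\ \cite{HM} without surface tension. A cell of gap $b(x)$ has $a\propto b^3$ and $\theta\propto b$. The pairs $(a,\theta)$ of different tracks are independent and identically distributed. With $\langle\cdot\rangle$ the disorder average and $\zeta=a-\theta$, we assume
\[
0<a\le V\theta\le V^2,\qquad \langle a\rangle=\langle\theta\rangle=1,\qquad \sigma^2=\langle\zeta^2\rangle>0,
\]
for some constant $V\ge1$. No positive lower bound is imposed on $a$ or $\theta$. Unmarked integrals over $x$ run from $0$ to $L$. The flow rate is $Q=\int a$, and the mean velocity is $v=Q/\Theta$ with $\Theta=\int\theta$. We show below that the front is a graph $y=h(x,t)$, and define $w^2=\Theta^{-1}\int\theta\,(h-vt)^2$.

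The narrow tracks enter through $\omega(p)=\langle1-e^{-p/a}\rangle$. We assume that $\omega(up)/\omega(u)\to p^\mu$ as $u\to0$, with $0<\mu\le1$. The typical lateral resistance $r_\ell$ of $\ell$ tracks and the associated time $t_\ell$ are defined by
\[
\ell\,\omega(1/r_\ell)=1,\qquad t_\ell=\sqrt{\ell r_\ell},
\]
and $\ell(t)$ is the inverse function of $t_\ell$. The functions $r_\ell$ and $t_\ell$ vary regularly with indices $2\alpha$ and $z$, where
\begin{equation}
\alpha=\frac1{2\mu},\qquad z=\frac{1+\mu}{2\mu},\qquad \beta=\frac\alpha z=\frac1{1+\mu}.
\label{exponents}
\end{equation}
Let $R(X)$ be the increasing L\'evy process with $\langle e^{-pR(X)}\rangle=e^{-Xp^\mu}$, so that $R(X)=X$ for $\mu=1$. Let $B$ be an independent Brownian motion, and $B_0(X)=B(X)-XB(1)$. We denote by $0=k_0<k_1<\dots$ and $F_n$ the frequencies and modes of the random string
\begin{equation}
dF=g\,dR,\qquad dg=-k^2F\,dX,\qquad g(0)=g(1)=0,\qquad \int_0^1F^2dX=1.
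\label{string}
\end{equation}
Given $R$, the numbers $\gamma_n=\int_0^1F_n\,dB$ are independent standard Gaussians. Finally, put $e_t(q)=(1-e^{-qt})/q$, with $e_t(0)=t$. We prove three statements.

(A) {\it Saturation.} For every $L$ and every realization, $w(t)$ tends as $t\to\infty$ to the value given by
\begin{equation}
w_\infty^2=\frac1Q\int\frac{Z^2}{a}\,dx,\qquad Z(x)=\int_0^x(a-v\theta)\,dx'.
\label{sat}
\end{equation}
As $L\to\infty$, $w_\infty^2/r_L$ converges in law to $\sigma^2\int_0^1B_0^2\,dR$. If $\langle1/a\rangle=\infty$, then $w_\infty^2/L\to\infty$ in probability, with no assumption on $\omega$.

(B) {\it Dynamic scaling.} Regard the front as a function of the volume fraction $\hat X=\Theta^{-1}\int_0^x\theta$, which equals $x/L+o(1)$. For $t=\tau t_L$ with $\tau>0$ fixed and $L\to\infty$,
\begin{equation}
\frac{h-vt}{\sqrt{r_L}}\ \longrightarrow\ H_\tau=\sigma\sum_{n\ge1}\gamma_n\,e_\tau(k_n)\,F_n
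\label{front}
\end{equation}
in law in $L^2(0,1)$. In particular $w^2/r_L\to\sigma^2\sum_{n\ge1}\gamma_n^2e_\tau(k_n)^2$ in law. The saturated profile $H_\infty$ is distributed as $\sigma W(R(X))$ minus its spatial mean, where $W$ is a Brownian motion independent of $R$. The process $W(R(X))$ is the symmetric L\'evy flight of index $2\mu$.

(C) {\it Growth.} Whenever $t\to\infty$ and $t/t_L\to0$,
\begin{equation}
\frac{\ell(t)\,w^2}{\sigma^2t^2}\ \longrightarrow\ A_\beta=\frac{2(1-\beta)\,\beta^{2\beta-1}}{\Gamma(\beta)^2}\,(4^\beta-2)\,\Gamma(-2\beta)
\label{growth}
\end{equation}
in probability. At $\beta=1/2$ the formula is read as a limit, $A_{1/2}=2\ln2/\pi$.

For the three natural kinds of disorder, Eq.\ (\ref{growth}) becomes
\begin{equation}
\frac{w^2}{\sigma^2A_\beta}\simeq
\begin{cases}
\langle1/a\rangle^{1/2}\,t, & \langle1/a\rangle<\infty,\\
(\kappa\ln t)^{1/2}\,t, & {\rm Prob}(a<s)\simeq\kappa s,\\
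[\kappa\,\Gamma(1-\mu)]^{\beta}\,t^{2\beta}, & {\rm Prob}(a<s)\simeq\kappa s^\mu,\ \ \mu<1.
\end{cases}
\label{cases}
\end{equation}
The corresponding resistances are $r_L\simeq\langle1/a\rangle L$, $\kappa L\ln L$ and $[\kappa\Gamma(1-\mu)L]^{1/\mu}$.

We begin the derivation with the standard weak form of Eq.\ (\ref{model}) \cite{EJ,KM}, which is what we mean by a solution. Write $y_\pm=\max(\pm y,0)$, $u=\int_0^tP\,dt'$ and $\phi=u-ty_-$, with $P=0$ in the air. Then $\phi$ is the unique maximizer of
\[
{\cal E}_t(\phi)=2t\int a\,\phi(x,0)\,dx-\iint a|\nabla\phi|^2-2\iint_{y>0}\theta\phi
\]
among functions of finite energy that are nonnegative for $y>0$. It is nonnegative everywhere, since its positive part does at least as well. The theory of the obstacle problem \cite{Rodrigues} gives $\nabla\cdot(a\nabla u)=\theta\chi$, where $\chi$ is the indicator of the invaded region $\{u>0,\ y>0\}$.

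Suppose that $\tilde u\ge0$ satisfies $\nabla\cdot(a\nabla\tilde u)\le\theta\,1_{y>0}$ and that $u-\tilde u$ has finite energy. Testing with $(u-\tilde u)_+$ gives $u\le\tilde u$. The choice $\tilde u=u(x,y-s)$ with $s>0$ shows that $u$ is nonincreasing in $y$, so the front is a graph. The choice $\tilde u=(Vt-y)_+^2/2V$, continued linearly to $y<0$, shows that $0\le h\le Vt$. Hence
\begin{equation}
\iint a\nabla\phi\cdot\nabla\Psi=t\int a\,\Psi(x,0)\,dx-\int\theta\int_0^{h}\Psi\,dy\,dx
\label{weak}
\end{equation}
for every $\Psi$ of finite energy in $y<Vt$. Taking $\Psi=1$ and $\Psi=y_+$, we find $\int\theta h=Qt$ and $\int\theta h^2=2\int a\,\phi(x,0)$.

The last identity turns the width into a variational quantity. The functional ${\cal E}_t$ is affine in $t$ and its maximizer is continuous in $t$. Therefore $d(\max{\cal E}_t)/dt=2\int a\phi(x,0)=\int\theta h^2$. Define
\begin{equation}
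U(t)=\int\theta\,(h-t)^2=\Theta w^2+\frac{t^2}{\Theta}\Big(\int\zeta\Big)^2,\qquad I(t)=\int_0^tU(s)\,ds.
\label{U}
\end{equation}
Then $I=\max{\cal E}_t-(2Q-\Theta)t^3/3$. The subtracted term is exactly ${\cal E}_t(\phi_0)$ for the flat profile $\phi_0=\frac12(t-y_+)_+^2$. Writing $\phi=\phi_0+\psi$ and integrating by parts once, we arrive at
\begin{equation}
I(t)=\max_\psi\Big\{2\iint_{0<y<t}\zeta\psi-\iint a|\nabla\psi|^2-2\iint_{y>t}\theta\psi\Big\},
\label{var}
\end{equation}
where $\psi\ge-\phi_0$ for $y>0$. This principle is exact for each realization, and it has two immediate consequences.

First, $I$ is {\it subadditive}: if walls are inserted between tracks, $I$ is at most the sum of the values for the separate compartments. Indeed, the restrictions of an admissible $\psi$ are admissible.

Second, $I(t)/t^3$ is a {\it convex} function of $t^2$. After the substitution $y=t\hat y$, $\psi=t^2\hat\psi$, the constraint does not depend on $t$, and the functional divided by $t^3$ is affine in $t^2$. Derivatives of convex functions converge wherever the limit is differentiable. Thus, for any sequence of cells, times $T$ and normalizations $N_T$,
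\begin{equation}
\frac{I(\tau T)}{N_T}\to j(\tau)\ \mbox{ for all }\tau>0,\ \ j\in C^1
\quad\Longrightarrow\quad \frac{T\,U(\tau T)}{N_T}\to j'(\tau).
\label{diff}
\end{equation}
The same holds for limits in probability, by passing to subsequences that converge almost surely for all rational $\tau$.

We now bound Eq.\ (\ref{var}) from both sides. Let $f_n(x)$, $n\ge0$, be the lateral modes of the cell: $-(af_n')'=q_n^2af_n$, with $f_n'=0$ at the walls, $\int af_n^2=1$ and $0=q_0<q_1<\dots$. Put $\zeta_n=\int\zeta f_n$. Maximizing $2\int Y'f-\int af'^2$ over $f$, once mode by mode and once directly, gives
\begin{equation}
\sum_{n\ge1}\frac{\zeta_n^2}{q_n^2}=\int\frac{Y^2}{a},\qquad Y(x)=\int_0^x\Big(\zeta-\frac aQ\int\zeta\Big)dx'.
\label{sumrule}
\end{equation}
Let $G_t(q)=\int_0^te_s(q)^2ds$, with $G_t=0$ for $t\le0$. It is nonincreasing in $q$, and $G_t(q)=t^3G_1(tq)\le\min(t^3/3,\,t/q^2)$. For any $N\ge0$ we claim that
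\begin{equation}
\sum_{n\le N}\zeta_n^2\,G_{t-D}(q_n)\ \le\ I(t)\ \le\ \sum_{n\le N}\zeta_n^2\,G_t(q_n)+t\sum_{n>N}\frac{\zeta_n^2}{q_n^2}+\frac{VQ}{3}(Mt)^3,
\label{bounds}
\end{equation}
where
\[
M=\sum_{n\le N}|\zeta_n|\max|f_n|,\qquad D^2=\sum_{n\le N}|\zeta_n|\max|f_n|\,\min(t^2,2/q_n^2)\le Mt^2 .
\]
No lower bound on $a$ or $\theta$ appears in the constants.

To prove the claim, let $c_{t,q}(y)$ be the bounded solution of $-c''+q^2c=1_{y>0}$ on $y<t$ with $c(t)=0$. For $0<y<t$ it is $q^{-2}[1-\frac12e^{-qy}-(1-\frac12e^{-qt})e^{-q(t-y)}]$, or $(t^2-y^2)/2$ if $q=0$. The maximum principle and direct integration give
\[
0\le c\le\min(t^2/2,\,q^{-2}),\qquad -c'(t)=e_t(q),\qquad \int_0^tc=\int_{-\infty}^t(c'^2+q^2c^2)=G_t(q).
\]
For the lower bound we may assume $D<t$. Take $\psi=\sum_{n\le N}\zeta_nf_n(x)\,c_{t-D,q_n}(y)$ for $y<t-D$, and $\psi=0$ above. On its support $|\psi|\le D^2/2\le\phi_0$, so $\psi$ is admissible. Its value in Eq.\ (\ref{var}) is the left side of Eq.\ (\ref{bounds}).

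For the upper bound, expand an admissible $\psi$ as $\sum\psi_n(y)f_n(x)$. The region $y<t$ contributes
\[
\sum_n\int_{-\infty}^t\big(2\zeta_n\psi_n1_{y>0}-\psi_n'^2-q_n^2\psi_n^2\big)\,dy .
\]
A term with $n>N$ is at most $t\zeta_n^2/q_n^2$. For $n\le N$, substitute $1_{y>0}=-c''+q_n^2c$, integrate by parts and complete the square. The term is then at most $\zeta_n^2G_t(q_n)+2\zeta_ne_t(q_n)\psi_n(t)$. The boundary terms add up to $2\int a\eta_N\psi(x,t)\,dx$, where $\eta_N=\sum_{n\le N}\zeta_ne_t(q_n)f_n$ obeys $|\eta_N|\le Mt$. For $y>t$ we have $\psi\ge0$, and $a\psi_y^2+2\theta\psi\ge2\sqrt{2a\theta\psi}\,|\psi_y|$. Hence, at each $x$,
\[
2a\eta_N\psi(x,t)-\int_t^\infty(a\psi_y^2+2\theta\psi)\,dy
\le\max_{s\ge0}\Big(2a\eta_Ns-\tfrac43\sqrt{2a\theta}\,s^{3/2}\Big)=\frac{a^2(\eta_N)_+^3}{3\theta}.
\]
Integrating over $x$ and using $a\le V\theta$ completes the proof of Eq.\ (\ref{bounds}).

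The saturation formula follows at once. Replacing $\theta$ by $v\theta$ only rescales time and changes $V$, so we may assume $\zeta_0=0$, $\Theta=Q$ and $Y=Z$. The upper bound with $N=0$ reads $I\le t\int Z^2/a$. In the lower bound $D$ stays bounded as $t\to\infty$, so $\liminf I/t\ge\sum_{1\le n\le N}\zeta_n^2/q_n^2$ for every $N$. By Eq.\ (\ref{sumrule}), $I/t\to\int Z^2/a$. Equation (\ref{diff}) then gives Eq.\ (\ref{sat}).

We turn to large cells. Use the coordinate $X=Q^{-1}\int_0^xa$, and set
\[
S_L(X)=L^{-1/2}\int_0^x\zeta\,dx',\qquad dR_L=\frac{dx}{a\,r_L}.
\]
By the law of large numbers, $Q/L$ and $\Theta/L$ tend to $1$, while $X-x/L$ and $\hat X-x/L$ tend to $0$ uniformly. For a single track,
\[
\big\langle e^{is\zeta/\sqrt L-p/(ar_L)}\big\rangle=1-\frac{\sigma^2s^2/2+p^\mu+o(1)}{L}.
\]
Here the cross term is $O(L^{-3/2})$, because $\zeta$ is bounded and $\omega(p/r_L)=O(1/L)$. So the noise and the resistance become independent, although both come from the same tracks. Donsker's theorem and the monotonicity of $R_L$ give tightness. By Skorokhod's representation we may therefore assume that, almost surely, $S_L\to\sigma B$ uniformly and $dR_L\to dR$ weakly.

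Since $Z/\sqrt L=S_L-\hat XS_L(1)$, Eq.\ (\ref{sat}) yields the limit law in (A). For an arbitrary distribution of $a$, replace $1/a$ in Eq.\ (\ref{sat}) by the smaller quantity $1/\max(a,\epsilon)$. The resulting lower bound on $w_\infty^2/L$ converges in law to $\sigma^2\langle1/\max(a,\epsilon)\rangle\int_0^1B_0^2\,dX$. Letting $\epsilon\to0$ completes the proof of (A).

For (B) we need the convergence of the modes. Write $f_n=Q^{-1/2}F_n^L(X)$ and $k_n^L=q_n\sqrt{Qr_L}$. These solve Eq.\ (\ref{string}) with $R_L$ in place of $R$. The initial value problem for the string is
\[
g(X)=g(0)-k^2F(0)X-k^2\int_0^X(X-X')\,g(X')\,dR(X').
\]
Iteration gives a power series in $k^2$. Its $j$-th term integrates a continuous function against $j$ copies of $dR$ and is of order $|k|^{2j}R(1)^j/j!$ at most. So $g$ depends continuously on $dR$, uniformly in $X$ and locally uniformly in complex $k^2$. The eigenvalues are the zeros of $g(1)$ for $F(0)=1$, $g(0)=0$. By Hurwitz's theorem $k_n^L\to k_n$. Two eigenvalues cannot merge, because their modes are orthogonal. Moreover $g_n^L\to g_n$ uniformly, and $F_n^L\to F_n$ boundedly at $X=0,1$ and in $L^2(dX)$ and $L^2(d\hat X)$. Integration by parts now gives
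\[
\zeta_n=\sqrt{L/Q}\,\Big[F_n^L(1)S_L(1)-\int S_Lg_n^L\,dR_L\Big]\to\sigma\gamma_n .
\]
The same reasoning applies to the Dirichlet modes, for which $F(0)=F(1)=0$.

The functions $g_n/k_n$, $n\ge1$, form an orthonormal basis of $L^2(dR)$, since they are the eigenfunctions of the compact injective operator with kernel $\min(X,X')-XX'$. As $\gamma_n=-\int B_0g_n\,dR$ for $n\ge1$, Parseval's identity gives $\sum_{n\ge1}\gamma_n^2/k_n^2=\int B_0^2\,dR$. On the other hand $Y/\sqrt L=S_L-XS_L(1)$. Equation (\ref{sumrule}) therefore shows that
\[
t_L^{-2}\sum_{n>N}\zeta_n^2/q_n^2\ \to\ \sigma^2\sum_{n>N}\gamma_n^2/k_n^2 .
\]
Now put $t=\tau t_L$ in Eq.\ (\ref{bounds}). At fixed $N$ we have $M=O(L^{-1/2})$, so $D=o(t)$ and the cubic term is $O(t^3L^{-1/2})$. Letting $L\to\infty$ and then $N\to\infty$, and applying Eq.\ (\ref{diff}), we obtain
\begin{equation}
\frac{I(\tau t_L)}{t_L^3}\to\sigma^2\sum_{n\ge0}\gamma_n^2\,G_\tau(k_n),\qquad
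\frac{U(\tau t_L)}{t_L^2}\to\sigma^2\sum_{n\ge0}\gamma_n^2\,e_\tau(k_n)^2 .
\label{limit}
\end{equation}

To identify the front itself we use the conserved moments of Hele--Shaw flow \cite{Richardson}. For $n\ge1$ take $\Psi=e^{q_ny}f_n(x)$ in Eq.\ (\ref{weak}). The left side vanishes and $\int af_n=0$, so $\int\theta f_n(e^{q_nh}-1)=0$. In terms of $\eta=h-t$ this is
\[
\int\theta f_n\,\frac{e^{q_n\eta}-1}{q_n}=\zeta_n\,e_t(q_n).
\]
The exponent $|q_n\eta|\le q_nVt$ is bounded. Hence $\int\theta f_n\eta$ differs from $\zeta_ne_t(q_n)$ by $O(q_nU\max|f_n|)=O(t_LL^{-1/2})$. For $n=0$ the two are equal by volume conservation. Thus the component of $\eta/\sqrt{r_L}$ along each $F_n$ tends to $\sigma\gamma_ne_\tau(k_n)$. By Eq.\ (\ref{limit}) its squared norm in $L^2(d\hat X)$ tends to the sum of the squares of these numbers, so the convergence is strong. Subtracting the mean removes the term $n=0$ and gives Eq.\ (\ref{front}).

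Given $R$, the profile $H_\infty=\sigma\sum_{n\ge1}\gamma_nF_n/k_n$ is a centred Gaussian field whose spatial mean vanishes. If $\Phi$ is smooth and $\Phi(0)=\Phi(1)=0$, the variance of $\int\Phi'H_\infty\,dX$ is
\[
\sigma^2\sum_{n\ge1}\Big(\int\Phi\,\frac{g_n}{k_n}\,dR\Big)^2=\sigma^2\int\Phi^2dR .
\]
The field $\sigma W(R(X))$ gives the same variance. Since $\langle e^{isW(R(X))}\rangle=e^{-X(s^2/2)^\mu}$, this proves (B).

The growth law concerns cells that may be arbitrarily wider than $\ell=\ell(t)$. We fix a large $\nu$ and cut the cell into boxes of $m=\lfloor\nu\ell\rfloor$ tracks, so that $t/t_m\to\tau=\nu^{-z}$. By Eq.\ (\ref{limit}), the value $I_{\rm box}(t)/t^3$ for an isolated box converges in law to $\sigma^2\sum\gamma_n^2G_1(\tau k_n)$. This variable has mean $\sigma^2\Sigma(\tau)$, where
\[
\Sigma(\tau)=\Big\langle\sum_{n\ge0}G_1(\tau k_n)\Big\rangle .
\]

We must exclude a contribution from rare boxes. We show that $\langle I_{\rm box}^2\rangle\le Ct^6$ for any box of at most $m$ tracks, where $C$ stands for constants independent of $t$ and $L$. Call a track blocked if $1/a>r_m$. The definition of $r_m$ gives $m\langle\min(1,1/(ar_m))\rangle\le2$. Let $n_b$ be the number of blocked tracks, and let $r_m{\cal R}$ be the sum of $1/a$ over the others. Both $n_b$ and ${\cal R}$ are sums of independent variables in $[0,1]$ with total mean at most $2$, so all their moments are bounded.

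Insert walls on both sides of each blocked track. Every compartment $J$ obeys $I_J\le Ct^3|J|$, because $|h-t|\le Vt$. For an unblocked compartment with $\int_Ja\ge|J|/2$ we use instead Eq.\ (\ref{bounds}) with $N=0$. There $M\le C$ and $|Y|\le4S_*$, where $S_*$ is the largest modulus of a partial sum of $\zeta$ in the box. Subadditivity gives
\[
I_{\rm box}\le16\,t\,t_m^2\,{\cal R}\,\frac{S_*^2}{m}
+Ct^3\Big[n_b+\sum_J\Big(\frac{(\int_J\zeta)^2}{|J|}+|J|\,1\{\textstyle\int_Ja<|J|/2\}\Big)\Big],
\]
where the sum has at most $n_b+1$ terms. Doob's inequality gives $\langle S_*^8\rangle\le Cm^4$. Given the positions of the blocked tracks, the other tracks are independent and bounded, with mean $O(1/m)$ for $\zeta$ and $1-O(1/m)$ for $a$. By Hoeffding's inequality each term of the sum has a bounded conditional second moment. The bound $\langle I_{\rm box}^2\rangle\le Ct^6$ follows.

Consequently the mean of $I_{\rm box}/t^3$ converges, and the incomplete last box is negligible. The boxes are independent and their number diverges. Subadditivity and Chebyshev's inequality then give the upper half of
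\begin{equation}
\frac{\Sigma(\nu^{-z})-2/3}{\nu}-o(1)\ \le\ \frac{\ell\,I(t)}{\sigma^2Lt^3}\ \le\ \frac{\Sigma(\nu^{-z})}{\nu}+o(1),
\label{bracket}
\end{equation}
where $o(1)$ tends to zero in probability. For the lower half, build in each box the trial function used for Eq.\ (\ref{bounds}), but with the Dirichlet modes of that box. These functions vanish at the sides of the boxes, so they join into one admissible $\psi$ and their values add. The values are independent and nonnegative. Divided by $t^3$, they converge in law to a variable of mean $\sigma^2\langle\sum_{n\le N}G_1(\tau k_n^{\rm Dir})\rangle$. The min--max principle gives $k_n^{\rm Dir}\le k_{n+2}$, and $G_1\le1/3$. The law of large numbers for truncated variables, followed by $N\to\infty$, completes the proof of Eq.\ (\ref{bracket}).

It remains to evaluate $\Sigma(\tau)$ for small $\tau$. This requires the density of modes of the string, a classical quantity \cite{ABSO,Kotani} whose prefactor we compute by the method of Frisch and Lloyd \cite{FL}. Let $\varphi$ solve $d\varphi'=\varphi\,dR$ on $x>0$, with $\varphi(0)=0$ and $\varphi'(0)=1$. The Fredholm determinant $\prod_{n\ge1}(1+s/k_n^2)$ is the value at $X=1$ of the solution of $dg'=sg\,dR$ with the same initial data. By the self-similarity of $R$, it has the law of $\varphi(x)/x$ at $x=s^{1-\beta}$.

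The ratio $\rho=\varphi'/\varphi$ obeys $d\rho=-\rho^2dx+dR$. The difference $\Delta$ of two nonnegative solutions satisfies $|\Delta|'\le-\Delta^2$, so $|\Delta|\le1/x$ after a distance $x$, whatever the initial data. Starting ever further to the left therefore produces a stationary solution $\rho_*$, and $\max(\rho_*,1/x)\le\rho\le\rho_*+1/x$. Since $\ln(\varphi(x)/x)=\int_0^x(\rho-1/x')\,dx'$, it follows that $\langle\ln(\varphi(x)/x)\rangle/x\to\langle\rho_*\rangle$.

Stationarity of $\Lambda(p)=\langle e^{-p\rho_*}\rangle$ means $p\Lambda''=p^\mu\Lambda$. The bounded solution with $\Lambda(0)=1$ is expressed through the modified Bessel function $K_\beta$:
\[
\Lambda(p)=\frac{2\beta^\beta}{\Gamma(\beta)}\sqrt p\,K_\beta\big(2\beta p^{1/(2\beta)}\big),\qquad
\langle\rho_*\rangle=-\Lambda'(0)=\beta^{2\beta}\,\frac{\Gamma(1-\beta)}{\Gamma(1+\beta)} .
\]
Thus $\langle\sum_{n\ge1}\ln(1+s/k_n^2)\rangle\simeq\langle\rho_*\rangle s^{1-\beta}$ as $s\to\infty$. The left side is concave, so the relation may be differentiated: $\langle\sum_{n\ge1}(s+k_n^2)^{-1}\rangle\simeq(1-\beta)\langle\rho_*\rangle s^{-\beta}$. Karamata's Tauberian theorem for Stieltjes transforms \cite{BGT} converts this into
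\[
\big\langle\#\{n:k_n\le k\}\big\rangle\simeq\frac{\sin\pi\beta}{\pi}\,\langle\rho_*\rangle\,k^{2-2\beta}=\frac{\beta^{2\beta-1}}{\Gamma(\beta)^2}\,k^{2-2\beta}.
\]
We have $2-2\beta=1/z$ and $G_1(k)\le\min(1/3,k^{-2})$. Also
\[
\int_0^\infty G_1(k)\,k^{1-2\beta}dk=\frac1{1+2\beta}\int_0^\infty\frac{(1-e^{-k})^2}{k^{1+2\beta}}\,dk=\frac{(4^\beta-2)\,\Gamma(-2\beta)}{1+2\beta}.
\]
Integration by parts and dominated convergence then give $\Sigma(\nu^{-z})/\nu\to A_\beta/(1+2\beta)$ as $\nu\to\infty$. By Eq.\ (\ref{bracket}) and the regular variation of $\ell(t)$, for every fixed $s>0$,
\[
\frac{\ell(t)\,I(st)}{\sigma^2Lt^3}\to\frac{A_\beta\,s^{1+2\beta}}{1+2\beta}.
\]
Equation (\ref{diff}) yields $U\simeq\sigma^2A_\beta Lt^2/\ell$. The last term in the expression (\ref{U}) for $U$ is only of order $t^2$, which is negligible because $L/\ell\to\infty$. This proves (C).

We can now compare with the linear theory of Ref.\ \cite{HM}. Its scaling relation $z=\alpha+1/2$ survives along the whole line (\ref{exponents}), but the value $z=1$ does not. When $\langle1/a\rangle$ is finite, the first line of Eq.\ (\ref{cases}) is the linear result multiplied by $\langle1/a\rangle^{1/2}$. When $\mu<1$, the mobility may have an arbitrarily small variance and still produce different exponents. In that case the limit law in (A) has Laplace transform $\langle\exp(-p^\mu\sigma^{2\mu}\int|B_0|^{2\mu}dX)\rangle$ and hence an infinite mean. Saturation data should then be analysed through medians. The growth regime, by contrast, is self-averaging.

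The new exponents arise for simple gap distributions. If the probability density of the gap behaves as $b^{3\mu-1}$ near zero, the line (\ref{exponents}) is reached for $\mu<1$. A gap distributed uniformly between zero and a maximum has $\mu=1/3$, which gives
\[
\alpha=3/2,\qquad\beta=3/4,\qquad z=2 .
\]
A two-valued gap, as used in Refs.\ \cite{HM,Soriano}, always has $\mu=1$. A test would need tracks with a broad range of gaps, together with neutral wetting and a high flow rate to suppress capillary effects.

These results have two limitations. Equation (\ref{model}) omits surface tension and variations of the capillary pressure, so it says nothing about the early regime with $\beta=5/6$ of Ref.\ \cite{HM}. It also assumes that the disorder persists along the flow. For isolated islands, the weak-noise theory of Ref.\ \cite{PC} predicts logarithmic roughness at the largest scales.

In conclusion, an exact variational principle determines the roughening of the nonlinear Darcy front in columnar disorder of unbounded contrast. The scaling $w_\infty^2\sim L$ holds precisely when the mean lateral resistance is finite. For power-law distributions of infinite mean resistance, the front belongs to a one-parameter family of universality classes, with explicit exponents and amplitudes and a L\'evy flight as its saturated shape.

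\end{document}
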